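\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1}}

\title{The isomorphism, connectivity and distance problems\\ for generalized Fibonacci cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Fibonacci cube $Q_d(f)$ is the subgraph of the $d$-cube induced by the strings that avoid the binary string $f$. Let $\partial f$ be the string of sums, modulo $2$, of neighbouring bits of $f$. We solve the isomorphism problem for these graphs: for $2\le |f|,|g|\le d$, we have $Q_d(f)\cong Q_d(g)$ if and only if $\partial f$ is $(d-|f|)$-abelian equivalent to $\partial g$ or to its reverse. This proves three conjectures of Azarija, Klav\v{z}ar, Lee, Pantone and Rho. We prove that the connectivity of every $Q_d(f)$ equals its minimum degree, which answers a question of Azarija, Klavžar, Lee and Rho. We also determine how far $Q_d(f)$ can be from isometric. If it is not an isometric subgraph of the $d$-cube, then the largest difference between its distance and the Hamming distance is of order $d/|f|$. The ratio of the two distances is bounded by an absolute constant, unless $f$ or its complement is $0^i10^j$ with $i,j\ge1$, in which case it is unbounded.
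\end{abstract}

\section{Introduction}

The Fibonacci cube $\Gamma_d$, proposed by Hsu \cite{hsu} as an interconnection network, is the subgraph of the hypercube $Q_d$ induced by the strings without two adjacent 1s; see the survey \cite{survey}. Ili\'c, Klav\v{z}ar and Rho \cite{ikr} replaced $11$ by an arbitrary binary string $f$. Their \emph{generalized Fibonacci cube} $Q_d(f)$ is induced by the strings of length $d$ that do not have $f$ as a factor, that is, as a sequence of consecutive bits.

Much of the work on these graphs concerns their metric. The string $f$ is \emph{good} if $Q_d(f)$ is an isometric subgraph of $Q_d$ for every $d$. Otherwise it is \emph{bad}, and the least $d$ for which isometry fails is its \emph{index} $B(f)$. Klav\v{z}ar and Shpectorov \cite{ks} showed that about $92$ percent of long strings are bad. Wei and Zhang \cite{wz} proved that $B(f)<2|f|$. Wei \cite{wei} characterized the bad strings by their overlaps with two errors, and B\'eal and Crochemore \cite{bc} recognized them in linear time. These results decide whether distances are preserved, but they do not say how much the distances can grow. Moreover, for $d\ge B(f)$ the graph $Q_d(f)$ embeds isometrically in no hypercube at all \cite{wz2}, so the theory of partial cubes does not apply to it.

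Azarija, Klav\v{z}ar, Lee, Pantone and Rho \cite{aklpr} asked when $Q_d(f)\cong Q_d(g)$. The pair $f,g$ is called \emph{trivial} if $g$ arises from $f$ by complementation, reversal, both or neither. They proved that isomorphism forces $|f|=|g|$ when both lengths are at most $d$, and they settled the case $|f|=d-1$. They found non-trivial isomorphic pairs with $|f|=\frac23(d+1)$ and made three conjectures.

\begin{conjecture}[\cite{aklpr}]\label{c1}
If $Q_d(f)\cong Q_d(g)$, then $Q_{d-1}(f)\cong Q_{d-1}(g)$.
\end{conjecture}

\begin{conjecture}[\cite{aklpr}]\label{c2}
If $f,g$ is a non-trivial pair and $Q_d(f)\cong Q_d(g)$, then $|f|\ge\frac23(d+1)$.
\end{conjecture}

\begin{conjecture}[\cite{aklpr}]\label{c3}
If $|f|<d$ and $Q_d(f)\cong Q_d(g)$, then $f$ and $g$ have the same number of blocks (maximal runs of equal bits).
\end{conjecture}

The condition $|f|<d$ is implicit in \cite{aklpr}. It is needed, because for $|f|=d$ the graph is always $Q_d$ minus a vertex.

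Azarija, Klav\v{z}ar, Lee and Rho \cite{aklr} determined the connectivity of $\Gamma_d$ and obtained 2-connectedness for generalized Fibonacci cubes. They posed the following problem, which they checked by computer for $d\le9$.

\begin{problem}[\cite{aklr}]\label{p4}
Is the connectivity of $Q_d(f)$ always equal to its minimum degree?
\end{problem}

Huang, Xie and Xu \cite{hxx} recently proved this equality for four other families related to Fibonacci cubes. The question of \cite{aklr} also has a version for cyclic strings, which is not treated here.

In this paper we classify the generalized Fibonacci cubes up to isomorphism (Theorem \ref{iso}), deduce the three conjectures (Theorem \ref{conj}), and answer Problem \ref{p4} affirmatively (Theorem \ref{conn}). We also determine, up to absolute constants, how much distances can grow for every bad string (Theorems \ref{dist} and \ref{excess}).

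Section 2 fixes the notation and collects three tools. Section 3 contains the classification, and Section 4 derives the conjectures from it. Section 5 deals with connectivity and Section 6 with distances.

\section{Preliminaries}

For a string $x$ we write $x_i$ for its $i$th bit, $x^R$ for its reverse and $\overline x$ for its complement. Strings are added bitwise modulo $2$, $e_i$ is the $i$th unit string, and $H$ is the Hamming distance. An edge $\{x,x+e_i\}$ has \emph{direction} $i$. Intervals $[i,j]$ consist of integers, and the length of an interval is its number of elements.

If $|f|=1$, then $Q_d(f)$ is a single vertex. Unless stated otherwise we assume $|f|\ge2$ and put
\[
n=|f|,\qquad G=Q_d(f),\qquad a=\overline{f_1},\qquad b=\overline{f_n}.
\]
Complementing or reversing $f$ changes neither the graph nor the Hamming distances in it, up to isomorphism.

The \emph{windows} are the intervals $W_t=[t+1,t+n]$, $0\le t\le d-n$. A position $h$ is \emph{free} in $x\in V(G)$ if $x+e_h\in V(G)$, and \emph{blocked} otherwise. Thus $\deg x$ is the number of free positions. A position $h$ is blocked exactly when there is a window on which $x$ differs from $f$ only at $h$. We say that this window \emph{blocks} $h$.

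The following observation is the usual reason for the connectedness of $G$.

\begin{lemma}\label{pad}
For every string $x$, every occurrence of $f$ in $a^sxb^t$ lies within $x$.
\end{lemma}

\begin{proof}
An occurrence begins with $\overline a$ and ends with $\overline b$. So it neither begins in the prefix $a^s$ nor ends in the suffix $b^t$.
\end{proof}

The \emph{left sweep over} $[1,s]$ sets the bits $1,2,\ldots,s$ to $a$, in this order. The \emph{right sweep over} $[t,d]$ sets the bits $d,d-1,\ldots,t$ to $b$, in this order. Steps that change nothing are skipped. By Lemma \ref{pad}, a sweep started at a vertex of $G$ is a path in $G$. In particular $G$ is connected.

\begin{lemma}\label{padd}
For $u,v\in V(G)$, the distance between $a^sub^t$ and $a^svb^t$ in $Q_{s+d+t}(f)$ equals $d_G(u,v)$.
\end{lemma}

\begin{proof}
By Lemma \ref{pad}, a path in $G$ remains a path after padding. Conversely, deleting the first $s$ and the last $t$ bits turns a path into a walk in $G$ that is no longer.
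\end{proof}

Let $|u|_w$ be the number of occurrences of $w$ in $u$. Two strings $u,v$ are \emph{$k$-abelian equivalent}, written $u\sim_kv$, if $|u|=|v|$ and $|u|_w=|v|_w$ for all $w$ with $1\le|w|\le k$. For $k=0$ this only says that $|u|=|v|$. We use two facts from Section 2 of the paper of Karhum\"aki, Saarela and Zamboni \cite{ksz}.

\begin{lemma}[\cite{ksz}]\label{ksz}
Let $k\ge1$ and $|u|=|v|$.

(i) If $|u|\ge k-1$, then $u\sim_kv$ if and only if $u$ and $v$ have the same prefix of length $k-1$, the same suffix of length $k-1$, and $|u|_w=|v|_w$ for all $w$ of length $k$.

(ii) If $u\sim_kv$ and $|u|\le2k$, then $v=u$ or $v=u^R$.
\end{lemma}

Part (ii) combines two of their statements. Equivalent strings of length at most $2k-1$ are equal, and distinct equivalent strings of length $2k$ have the form $x01x^R$ and $x10x^R$.

Finally, the \emph{derivative} of $f$ is the string
\[
\partial f=(f_1+f_2)(f_2+f_3)\cdots(f_{n-1}+f_n)
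\]
of length $n-1$. It determines $f$ up to complementation, and $\partial(f^R)=(\partial f)^R$.

\section{A basic result on isomorphisms}

We show that the abstract graph $G$ determines first its embedding in $Q_d$ and then the individual windows. Following edges across 4-cycles is a standard technique for subgraphs of hypercubes; see \cite{tw} for a related use with independent sets of hypergraphs. The point here is that it works for every $f$, good or bad.

\begin{lemma}\label{squares}
Consider the equivalence relation on $E(G)$ generated by being opposite edges of a $4$-cycle of $G$. It has exactly $d$ classes, namely the sets of edges of direction $1,\ldots,d$.
\end{lemma}

\begin{proof}
Opposite edges of a 4-cycle of $Q_d$ have the same direction. By Lemma \ref{pad},
\[
\{a^{i-1}0b^{d-i},\ a^{i-1}1b^{d-i}\}
\]
is an edge of $G$ of direction $i$. Take any edge of $G$ of direction $i$. Apply to both of its ends simultaneously the left sweep over $[1,i-1]$ and then the right sweep over $[i+1,d]$. Each step moves the edge to the opposite side of a 4-cycle of $G$, and the process ends at the displayed edge.
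\end{proof}

\begin{lemma}\label{extend}
Let $|f|,|g|\ge2$ and let $\varphi:Q_d(f)\to Q_{d'}(g)$ be an isomorphism. Then $d=d'$, and $\varphi$ extends uniquely to an automorphism of $Q_d$.
\end{lemma}

\begin{proof}
By Lemma \ref{squares}, $d=d'$ and there is a permutation $\pi$ such that $\varphi$ takes edges of direction $i$ to edges of direction $\pi(i)$. Every direction occurs, so $\pi$ is unique. Fix $x\in V(G)$. Exactly one automorphism of $Q_d$ permutes the directions by $\pi$ and takes $x$ to $\varphi(x)$. It agrees with $\varphi$ because $G$ is connected.
\end{proof}

For the rest of this section let $n\le d$ and $k=d-n$. Let $F_t(f)$, $0\le t\le k$, be the subcube of $Q_d$ formed by the strings that have $f$ on $W_t$. The set of deleted vertices is
\[
X(f)=F_0(f)\cup\cdots\cup F_k(f).
\]
Call a subcube $F\subseteq X(f)$ \emph{essential} if it has a vertex $w$ such that every subcube of $X(f)$ containing $w$ lies in $F$. This is the classical notion of an essential prime implicant of a Boolean function.

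\begin{lemma}\label{essential}
The essential subcubes of $X(f)$ are exactly $F_0(f),\ldots,F_k(f)$.
\end{lemma}

\begin{proof}
Let $w_t=a^tfb^{k-t}\in F_t(f)$. By Lemma \ref{pad}, $w_t+e_h\notin X(f)$ for every $h\in W_t$. So a subcube of $X(f)$ that contains $w_t$ is constant on $W_t$, and therefore lies in $F_t(f)$. Hence $F_t(f)$ is essential.

Conversely, let $F$ be essential, with $w$ as in the definition. Choose $t$ with $w\in F_t(f)$. Then $F_t(f)\subseteq F$. In particular $w_t\in F$, and so $F\subseteq F_t(f)$.
\end{proof}

\begin{lemma}\label{columns}
Let $|g|=|f|$. Some automorphism of $Q_d$ maps $F_t(f)$ onto $F_t(g)$ for all $t$ if and only if $\partial f\sim_k\partial g$. For $k\ge1$ the number of such automorphisms is then $\prod_{|w|=k}(|\partial f|_w)!$.
\end{lemma}

\begin{proof}
For $j\in[1,d]$ put
\[
T_j=\{t:j\in W_t\}=[\max(0,j-n),\ \min(k,j-1)]\neq\emptyset .
\]
An automorphism of $Q_d$ has the form $x\mapsto y$ with $y_{\pi(j)}=x_j+\varepsilon_j$, where $\pi$ is a permutation and $\varepsilon_j\in\{0,1\}$. It has the required property if and only if, for every $j$,
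\[
T_{\pi(j)}=T_j\quad\text{and}\quad g_{\pi(j)-t}=f_{j-t}+\varepsilon_j\ \text{ for all }t\in T_j .
\]
The bits $f_{j-t}$, $t\in T_j$, form the factor of $f$ on $[\max(1,j-k),\min(n,j)]$. Let $s_j(f)$ be the derivative of this factor, which is empty if the factor has length $1$. For a given $\pi$, suitable bits $\varepsilon_j$ exist if and only if
\begin{equation}\label{col}
T_{\pi(j)}=T_j\quad\text{and}\quad s_{\pi(j)}(g)=s_j(f)\qquad\text{for all }j,
\end{equation}
and they are then unique. Observe that $T_j=T_{j'}$ with $j\ne j'$ holds exactly when $j,j'\in[k+1,n]$.

\case{Case 1. $k<n$.}
For $j\le k$, the string $s_j(f)$ is the prefix of $\partial f$ of length $j-1$. For $j>n$, it is the suffix of $\partial f$ of length $d-j$. The permutation $\pi$ must fix all these $j$. As $j$ runs through $[k+1,n]$, the string $s_j(f)$ runs through the factors of $\partial f$ of length $k$, with multiplicity.

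If $k=0$, every $\pi$ satisfies \eqref{col}. If $k\ge1$, then \eqref{col} has a solution if and only if $\partial f\sim_k\partial g$, by Lemma \ref{ksz}(i). The solutions are the ways of matching equal factors of length $k$, which gives the stated product.

\case{Case 2. $k\ge n$.}
Now $\pi$ must be the identity, and $s_n(f)=\partial f$. So \eqref{col} holds if and only if $\partial f=\partial g$. Since $|\partial f|<k$, this is equivalent to $\partial f\sim_k\partial g$. The stated product equals $1$.
\end{proof}

\begin{theorem}\label{iso}
Let $2\le|f|\le d$ and $2\le|g|\le d'$, and put $k=d-|f|$. Then $Q_d(f)\cong Q_{d'}(g)$ if and only if $d=d'$ and
\[
\partial f\sim_k\partial g\qquad\text{or}\qquad\partial f\sim_k(\partial g)^R .
\]
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{columns}, applied to $g$ or to $g^R$.

Suppose that the graphs are isomorphic. By Lemma \ref{extend}, $d=d'$ and some automorphism $\Phi$ of $Q_d$ maps $X(f)$ onto $X(g)$. It maps essential subcubes to essential subcubes. Comparing their dimensions in Lemma \ref{essential} gives $|f|=|g|$. Moreover, $\Phi(F_t(f))=F_{\sigma(t)}(g)$ for a permutation $\sigma$ of $[0,k]$.

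The coordinate permutation of $\Phi$ maps $W_t$ onto $W_{\sigma(t)}$. Since $n\ge2$, we have $|W_s\cap W_t|=n-1$ exactly when $|s-t|=1$. Thus $\sigma$ is an automorphism of the path $0,1,\ldots,k$, so it is the identity or the map $t\mapsto k-t$.

In the first case Lemma \ref{columns} gives $\partial f\sim_k\partial g$. In the second case compose $\Phi$ with the reversal of strings, which maps $F_{k-t}(g)$ onto $F_t(g^R)$. Lemma \ref{columns} then gives $\partial f\sim_k(\partial g)^R$.
\end{proof}

Taking $g=f$ in this proof counts the automorphisms.

\begin{corollary}
Let $2\le|f|<d$ and $k=d-|f|$. The automorphism group of $Q_d(f)$ has order $\eta\prod_{|w|=k}(|\partial f|_w)!$, where $\eta=2$ if $\partial f\sim_k(\partial f)^R$, and $\eta=1$ otherwise.
\end{corollary}

\begin{note}
For fixed $k\ge1$, the binary strings of length $n-1$ fall into $\Theta(n^{2^{k-1}})$ classes of $k$-abelian equivalence \cite{ksz}. By Theorem \ref{iso}, the $2^n$ graphs $Q_{n+k}(f)$ with $|f|=n$ therefore form only $\Theta(n^{2^{k-1}})$ isomorphism classes.
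\end{note}

\section{Proofs of Conjectures 1.1, 1.2 and 1.3}

\begin{theorem}\label{conj}
Conjectures \ref{c1}, \ref{c2} and \ref{c3} are true.
\end{theorem}

\begin{proof}
Let $Q_d(f)\cong Q_d(g)$ with $d\ge1$. The graph has one vertex exactly when $|f|=1$, and $2^d$ vertices exactly when $|f|>d$. In these cases the same holds for $g$, and all three statements are immediate.

So let $2\le|f|,|g|\le d$. By Theorem \ref{iso}, $|f|=|g|=n$. After reversing $g$ if necessary, $\partial f\sim_k\partial g$ with $k=d-n$.

If $k=0$, then $Q_{d-1}(f)=Q_{d-1}=Q_{d-1}(g)$. If $k\ge1$, then $\partial f\sim_{k-1}\partial g$, and Theorem \ref{iso} gives $Q_{d-1}(f)\cong Q_{d-1}(g)$. This proves Conjecture \ref{c1}.

If $n-1\le2k$, then $k\ge1$, and by Lemma \ref{ksz}(ii) $\partial g$ is $\partial f$ or its reverse. Then the pair is trivial. A non-trivial pair therefore satisfies $n-1\ge2(d-n)+1$, that is, $3n\ge2(d+1)$. This proves Conjecture \ref{c2}.

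Finally, $f$ has $|\partial f|_1+1$ blocks, and $|\partial f|_1=|\partial g|_1$ when $k\ge1$. This proves Conjecture \ref{c3}.
\end{proof}

\section{Solution of Problem 1.4}

In this section we assume $f_1=1$, so that $a=0$. The argument depends on the last bit of $f$.

\begin{lemma}\label{fan1}
If $f_n=1$, then every vertex $x\ne0^d$ is joined to $0^d$ by $\deg x$ internally disjoint paths.
\end{lemma}

\begin{proof}
Identify a string with the set of positions of its 1s. Since $a=b=0$, deleting the smallest or the largest element of a vertex gives a vertex. Let $x=\{p_1<\cdots<p_r\}$. We give a path for each free position $h$.

If $h\notin x$, add $h$, delete extreme elements other than $h$ until $\{h\}$ remains, and then delete $h$. In every internal vertex, $h$ is the only element outside $x$.

The other paths use only subsets of $x$. If $r=1$, there is one such path, a single edge. Let $r\ge2$.
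\begin{itemize}
\item For $h=p_1$, delete $p_1$ and then $p_r,p_{r-1},\ldots,p_2$. The internal vertices are the sets $\{p_2,\ldots,p_t\}$, $2\le t\le r$.
\item For $h=p_r$, delete $p_r,p_{r-1},\ldots,p_1$. The internal vertices are the sets $\{p_1,\ldots,p_t\}$, $1\le t<r$.
\item For $h=p_j$ with $1<j<r$, delete $p_j$, then extreme elements until $\{p_{j-1},p_{j+1}\}$ remains, then $p_{j-1}$, and finally $p_{j+1}$. The internal vertices are $\{p_{j+1}\}$, where $j+1\ge3$, and sets $\{p_s,\ldots,p_t\}\setminus\{p_j\}$ with $s<j<t$.
\end{itemize}
No set occurs in two of these descriptions.
\end{proof}

If $f_n=0$, then $b=1$. The strings $z_i=0^i1^{d-i}$, $0\le i\le d$, are vertices by Lemma \ref{pad}. Let $Z$ be the set of these vertices.

\begin{lemma}\label{fan2}
If $f_n=0$, then from every vertex $x\notin Z$ there are $\deg x$ paths to $Z$, any two of which share only $x$.
\end{lemma}

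\begin{proof}
Let $\sigma(y)$ be the position of the first 1 of a string $y$, or $d+1$ if there is none. Let $\tau(y)$ be the position of its last 0, or $0$ if there is none. Put $s=\sigma(x)$ and $t=\tau(x)$, so that $s<t$. For each free position $h$, go from $x$ to $x+e_h$ and continue as follows. The properties listed refer to the vertices after $x$.

(a) If $h>t$, apply the left sweep over $[1,h-1]$, ending at $z_h$. All vertices have $\tau=h$.

(b) If $h<s$, apply the right sweep over $[h+1,d]$, ending at $z_{h-1}$. All vertices have $\sigma=h$ and $\tau\le t$.

(c) If $h=t$, apply the right sweep over $[s+1,d]$, ending at $z_{s-1}$. All vertices have $\sigma=s$ and $\tau<t$.

(d) If $s\le h<t$, let $h^*$ be the first position $\ge h$ at which $x+e_h$ has a 1, or $d+1$ if there is none. Apply the left sweep over $[1,h-1]$ and then the right sweep over $[h^*+1,d]$, ending at $z_{h^*-1}$. All vertices have $\sigma\ge s$ and $\tau\le t$.

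The values of $\sigma$ and $\tau$ separate each path of type (a) or (b) from all other paths. On a path of type (d), each vertex $y$ after $x$ is of one of two kinds:
\begin{itemize}
\item $\sigma(y)<h$, $\tau(y)=t$, and on $[\sigma(y)+1,\tau(y)]$ the string $y$ differs from $x$ exactly at $h$;
\item $\sigma(y)=h^*>s$, and $y$ agrees with $x$ on the possibly empty interval $[\sigma(y)+1,\tau(y)]$.
\end{itemize}
Neither kind occurs on the path (c), and no vertex is of both kinds for two different paths. A vertex of the first kind determines $h$. A vertex of the second kind determines $h^*$, and $h^*$ determines $h$. Indeed, if $h^*\le d$ and $x_{h^*}=0$, then $h=h^*$; otherwise $h$ is the last position before $h^*$ at which $x$ has a 1. Hence the paths are disjoint apart from $x$.
\end{proof}

\begin{lemma}\label{spine}
If $f_n=0$ and $f\ne1^{n-1}0$, then for $i<j$ the vertices $z_i$ and $z_j$ are joined by $\deg z_j$ internally disjoint paths.
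\end{lemma}

\begin{proof}
By Lemma \ref{pad} and the assumption on $f$, every string $0^p1^q01^r$ of length $d$ is a vertex. So $z_l+e_h\in V(G)$ whenever $l<h$. If $h\le l\le j$ and $h$ is free in $z_j$, then $z_l+e_h\in V(G)$ too, since it is obtained from $z_j+e_h$ by a right sweep.

Let $h$ be free in $z_j$. If $h\notin[i+1,j]$, take the path
\[
z_j,\ z_j+e_h,\ z_{j-1}+e_h,\ \ldots,\ z_i+e_h,\ z_i .
\]
Outside $[i+1,j]$ its internal vertices differ from $z_i$ exactly at $h$. The remaining paths change only bits in $[i+1,j]$. For $i<h<j$ take
\[
z_j,\ z_j+e_h,\ \ldots,\ z_{h+1}+e_h=z_{h-1}+e_{h+1},\ z_{h-2}+e_{h+1},\ \ldots,\ z_i+e_{h+1},\ z_i .
\]
Each internal vertex has exactly one occurrence of $10$, at the positions $h,h+1$. For $h=j$ take $z_j,z_{j-1},\ldots,z_i$, whose vertices have no occurrence of $10$. So the paths are internally disjoint.
\end{proof}

\begin{theorem}\label{conn}
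For every $f$ and $d$, the connectivity and the edge-connectivity of $Q_d(f)$ are both equal to its minimum degree $\delta$.
\end{theorem}

\begin{proof}
The case $|f|=1$ is trivial, so let $n\ge2$ and $f_1=1$. The edge-connectivity lies between the connectivity and $\delta$. It therefore suffices to show that $G-S$ is connected whenever $S\subseteq V(G)$ and $|S|<\delta$.

\case{Case 1. $f_n=0$.}
If $n=2$, then $G$ is the path $z_0,\ldots,z_d$. If $n\ge3$, we may assume $f\ne1^{n-1}0$, since otherwise we can replace $f$ by $\overline f^R=10^{n-1}$. By Lemma \ref{fan2}, every vertex of $G-S$ is connected in $G-S$ to a vertex of $Z\setminus S$. By Lemma \ref{spine}, all vertices of $Z\setminus S$ lie in one component of $G-S$.

\case{Case 2. $f_n=1$.}
If $0^d\notin S$, apply Lemma \ref{fan1}. Let $0^d\in S$. For each vertex $x\notin S$, at least two of the paths of Lemma \ref{fan1} meet $S$ only in $0^d$. Their penultimate vertices are distinct unit strings. So every component of $G-S$ contains at least two unit strings.

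Suppose that $G-S$ is disconnected. All unit strings are vertices of $G$, because $f$ has at least two 1s. Let $A$ be the set of $i$ for which $e_i$ lies in one fixed component, and let $A'$ be the set of $i$ for which $e_i$ lies in some other component. Put $p=|A|\ge2$ and $q=|A'|\ge2$.

Let $\Omega$ be the graph on $[1,d]$ in which $i\neq j$ are adjacent when $e_i+e_j\notin V(G)$. Adjacency requires $f=10^{n-2}1$ and $|i-j|=n-1$, so $\Omega$ is a disjoint union of paths. Let $\Delta\le2$ be its maximum degree, and let $m$ be the number of its edges between $A$ and $A'$. Since $\deg_Ge_i=d-\deg_\Omega i$, we have $\delta\le d-\Delta$.

The set $S$ contains $0^d$, exactly $d-p-q$ unit strings, and every vertex $e_i+e_j$ with $i\in A$ and $j\in A'$. Hence
\[
|S|\ge1+(d-p-q)+(pq-m)=d+(p-1)(q-1)-m .
\]
If $\Delta=0$, then $m=0$. If $\Delta=1$, then $m\le\min(p,q)\le(p-1)(q-1)+1$. If $\Delta=2$, then $m\le p+q-1\le(p-1)(q-1)+2$, because $\Omega$ is a forest and $(p-2)(q-2)\ge0$. In all cases $|S|\ge d-\Delta\ge\delta$, a contradiction.
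\end{proof}

\section{Distances for bad strings}

Call $f$ \emph{exceptional} if $f$ or $\overline f$ equals $0^i10^j$ with $i,j\ge1$. Call $f$ \emph{mixed} if it has at least two 0s and at least two 1s.

Up to complementation and reversal, the only other strings are $1^n$ and $1^{n-1}0$, and these are good \cite{ikr}. Indeed, let $h$ be the first position at which two vertices $u,v$ differ, say $u_h=1$. A new occurrence of $f$ in $u+e_h$ would have to end at $h$, and so would also occur in $v$. Thus $u+e_h$ is a vertex, and induction on $H(u,v)$ applies.

For mixed strings, the plan is to create a few local patterns that no occurrence of $f$ can cross. Lemmas \ref{three}--\ref{cell} do this efficiently for long strings, and Lemma \ref{run} covers the finitely many short ones.

\begin{lemma}\label{three}
Let $f$ be mixed and $y\in V(G)$. No three consecutive windows can each differ from $f$ in exactly one position of $y$. Hence $r$ consecutive windows block at most $\frac23(r+2)$ positions.
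\end{lemma}

\begin{proof}
Suppose that $W_t,W_{t+1},W_{t+2}$ have single mismatches $h_0,h_1,h_2$. Let $E=\{i:f_i\ne f_{i+1}\}$. For $i\in E$, the windows $W_t$ and $W_{t+1}$ prescribe different bits at $t+1+i$, so $t+1+i\in\{h_0,h_1\}$. Likewise $t+2+i\in\{h_1,h_2\}$. Hence $|E|\le2$.

If $E=\{i<j\}$, then $h_1$ lies in both $\{t+1+i,t+1+j\}$ and $\{t+2+i,t+2+j\}$. So $j=i+1$, and $f$ is not mixed.

Otherwise we may assume $f=0^i1^{n-i}$ with $2\le i\le n-2$. Put $p=t+1+i$. At the positions $p,p+1$ the three windows prescribe $11$, $01$ and $00$. None has two mismatches, so $y_py_{p+1}=01$. This accounts for the mismatches of $W_t$ and $W_{t+2}$. Thus $y$ is 0 on $[t+1,p]$ and 1 on $[p+1,t+n+2]$. But then $W_{t+1}$ has no mismatch, a contradiction.
\end{proof}

In the next two lemmas $f$ is mixed, $n\ge10^5$ and $L=\lfloor n/22\rfloor$. Thus $22L\le n<23L$. The \emph{cells} are the intervals $[jL+1,(j+1)L]$ contained in $[1,d]$. A cell $J$ is a \emph{wall} of $y$ if the restriction of $y$ to $J$ is not a factor of $f$. No occurrence of $f$ in $y$ contains a wall. A cell is \emph{loose} in $y\in V(G)$ if at least $L/4$ of its positions are free.

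\begin{lemma}\label{wall}
If a cell $J$ is loose in $y$, then a path of length $2$ in $G$, changing only bits in $J$, leads from $y$ to a vertex of which $J$ is a wall.
\end{lemma}

\begin{proof}
The number of pairs $\{h,h'\}$ of free positions in $J$ is at least
\[
\frac12\cdot\frac L4\Big(\frac L4-1\Big)\ge\frac12\cdot\frac n{92}\cdot\frac n{100}>3n .
\]
An occurrence of $f$ in $y+e_h+e_{h'}$ must contain both $h$ and $h'$, because they are free. Then $\{h,h'\}$ is the set of mismatches of $y$ in a window that meets $J$. This excludes fewer than $2n$ pairs. Since $f$ has at most $n$ factors of length $L$, there are at most $n$ pairs for which $J$ is not a wall of $y+e_h+e_{h'}$. Any remaining pair gives the path.
\end{proof}

\begin{lemma}\label{cell}
Let $y\in V(G)$.

(i) Among any $200$ consecutive cells, one is loose.

(ii) Among any $10$ consecutive cells that immediately follow a wall, one is loose.
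\end{lemma}

\begin{proof}
(i) At most $200L+n-1$ windows meet these cells. By Lemma \ref{three} they block at most $\frac23\cdot223L<\frac34\cdot200L$ positions.

(ii) A window that contains the wall has a mismatch in the wall, so it blocks no position of the ten cells. Hence a window that blocks such a position begins in the wall or in the ten cells. These $11L$ or fewer windows block at most $\frac23(11L+2)<\frac34\cdot10L$ positions.
\end{proof}

\begin{lemma}\label{run}
Let $f$ be mixed, of any length, with $f_1=1$. Let $c$ be the length of its longest run of 0s. There is a number $R=R(f)$ with the following property. For every $y\in V(G)$ and every interval $K\subseteq[1,d]$ of length $R$, some path in $G$ that changes only bits in $K$ leads from $y$ to a vertex having $0^{c+1}$ inside $K$.
\end{lemma}

\begin{proof}
Erase 1s at free positions of $K$, one at a time, for as long as possible, and call the result $x$. We may assume that $x$ has no $0^{c+1}$ inside $K$. Then $x$ has at least $\lfloor R/n\rfloor$ 1s in $K$.

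Each of these 1s is blocked by a window, and different 1s are blocked by different windows. Since $f_1=1$, such a window begins at an earlier 1 of $x$, fewer than $n$ positions away. At most $n-1$ of these windows begin before $K$. Hence all but at most $n-1$ of the 1s in $K$ are the beginning of such a window.

By taking $R$ large, we obtain successive 1s of $x$ in $K$, at positions $p_1<\cdots<p_M$, each of which begins such a window. Here $M$ can be made as large as we wish in terms of $n$. Put $g_i=p_{i+1}-p_i$. Let $w\ge2$ be the number of 1s of $f$, and let $\gamma_1,\ldots,\gamma_{w-1}$ be the distances between its successive 1s.

For $i\le M-w$, the window beginning at $p_i$ contains exactly the 1s at $p_i,\ldots,p_{i+w}$. Erasing one of them, other than $p_i$, produces $f$. Say that $i$ has type I if the erased 1 is at $p_{i+1}$, and type II otherwise. Then
\begin{itemize}
\item type II gives $g_i=\gamma_1$;
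\item type I gives $g_i+g_{i+1}=\gamma_1$, and also $g_{i+2}=\gamma_2$ if $w\ge3$.
\end{itemize}
If $i$ has type I, then $g_{i+1}<\gamma_1$, so $i+1$ does not have type II. Thus the type changes at most once. We can therefore pass to a consecutive subsequence, still as long as we wish, for which one of the two cases below holds.

Renumber it as $p_1,\ldots,p_M$ and put $K'=[p_1,p_M]$. We shall change bits only near the middle of $K'$, so that any new occurrence of $f$ lies in $K'$.

\case{Case 1. All $g_i$ are equal to one number $g$.}
The string $f$ arises from the window at $p_1$ by erasing a 1. So all distances between 1s of $f$ are multiples of $g$. Also $g\ge2$, because $f$ has at least two 0s.

Take $p=p_i$ near the middle of $K'$. Set bit $p+1$ to 1, and then erase the 1s in $[p+2,p+n+1]$ from left to right. At every stage, $p+1$ is the only position in $K'$ of its residue class modulo $g$ that carries a 1. As $w\ge2$, no occurrence of $f$ contains $p+1$. A new occurrence would therefore begin after $p+1$ and contain an erased position. It would then begin with 0, which is impossible. So we have a path in $G$, and it produces $0^n$.

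\case{Case 2. $w=2$ and $g_i+g_{i+1}=\gamma_1$ for all $i$.}
Write $\gamma=\gamma_1$ and $f=10^{\gamma-1}10^\rho$. The window at $p_1$ does not contain $p_4$, so $\rho<g_3<\gamma$. Hence $c=\gamma-1$. Also $\gamma\ge3$, since otherwise $f=101$.

Choose $i$ near the middle with $g_i\ge2$. Set bit $p_i+1$ to 1, and then erase the 1s at $p_i$, $p_{i+1}$ and $p_i+1$, in this order. After each of the first three steps, all distances between successive 1s in $K'$ are less than $\gamma$. The last step creates the single distance $p_{i+2}-p_{i-1}>\gamma$. The distance $\gamma$ never appears, so we have a path in $G$. It produces $0^\gamma=0^{c+1}$.
\end{proof}

\begin{lemma}\label{local}
There is an absolute constant $C_0$ with the following property. If $f$ is mixed and $u,v\in V(G)$ agree outside an interval $I$ of length $\ell$, then
\[
d_G(u,v)\le H(u,v)+C_0(1+\ell/n).
\]
\end{lemma}

\begin{proof}
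By Lemma \ref{padd} we may assume that $I$ is as far from both ends as we wish. Changes at positions at distance at least $n$ from $I$ are admissible for $u$ if and only if they are admissible for $v$, since no window meets both these positions and $I$.

\case{Case 1. $n<10^5$.}
There are finitely many such $f$, so here the constant may depend on $f$. Assume $f_1=1$. Apply Lemma \ref{run} to an interval $K$ that ends $n$ positions before $I$, and make the same changes in $u$ and $v$. This takes fewer than $2^R$ steps in each.

Now, in both strings, extend the resulting run $0^{c+1}$ to the right, one bit at a time, until it covers $I$. A new occurrence of $f$ would contain the bit just changed and would begin with 1. It would thus contain the whole run, contrary to the definition of $c$. At the end the two strings are equal. Hence $d_G(u,v)\le2(2^R+R+n+\ell)$.

\case{Case 2. $n\ge10^5$.}
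On each side of $I$ take the $200$ nearest cells that are at distance at least $n$ from $I$. By Lemmas \ref{cell}(i) and \ref{wall}, we can create a wall $J^-$ in the left group and a wall $J^+$ in the right group, making the same four changes in $u$ and $v$. The number $N$ of cells between $J^-$ and $J^+$ is $O(1+\ell/n)$, with an absolute implied constant.

We now treat the two strings separately. Start at the wall $J^-$. While at least ten cells lie strictly between the current wall and $J^+$, use Lemmas \ref{cell}(ii) and \ref{wall} to turn one of the next ten cells into a wall, and move to it. This takes at most $2N$ steps in each string. We obtain vertices $u',v'$ with the following properties:
\begin{itemize}
\item they differ only strictly between $J^-$ and $J^+$, and $H(u',v')\le H(u,v)+4N$;
\item $J^-$ and $J^+$ are walls of both;
\item any ten consecutive cells from $J^-$ to $J^+$ include a wall of $u'$ and a wall of $v'$.
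\end{itemize}

For $0\le r\le d$, let $y^r$ agree with $v'$ on $[1,r]$ and with $u'$ on $[r+1,d]$. We claim that $y^r\in V(G)$. An occurrence of $f$ in $y^r$ would occupy a window $W$ that contains a position strictly between $J^-$ and $J^+$. This window contains neither $J^-$ nor $J^+$, so it lies in the interval spanned by these two cells.

One of $W\cap[1,r]$ and $W\cap[r+1,d]$ has length at least $n/2\ge11L$, and so contains ten consecutive cells. On that part $y^r$ agrees with $v'$ or with $u'$. So $W$ contains a wall of $y^r$, a contradiction. The claim follows.

Thus $d_G(u',v')=H(u',v')$, and
\[
d_G(u,v)\le2(4+2N)+H(u',v')\le H(u,v)+8N+8 .\qedhere
\]
\end{proof}

\begin{theorem}\label{dist}
There is an absolute constant $C$ such that the following hold.

(i) Let $f$ be non-exceptional and $u,v\in V(Q_d(f))$. If the positions at which $u$ and $v$ differ can be covered by $m$ intervals of length $|f|$, then
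\[
d_{Q_d(f)}(u,v)\le H(u,v)+Cm .
\]
In particular, $d_{Q_d(f)}(u,v)\le(C+1)H(u,v)$.

(ii) If $f$ is exceptional, then $Q_d(f)$ has two vertices at Hamming distance $2$ whose distance in $Q_d(f)$ tends to infinity with $d$.
\end{theorem}

\begin{proof}
(i) We may assume that $f$ is mixed, since otherwise it is good. Split the set of positions at which $u$ and $v$ differ into \emph{clusters}, by cutting it wherever two successive elements are at distance at least $n$. No interval of length $n$ meets two clusters. So, if we change $u$ into $v$ one cluster at a time, each intermediate string agrees on every window with $u$ or with $v$. Hence it is a vertex.

Suppose that the $i$th cluster meets $m_i$ of the covering intervals and spans an interval of length $\ell_i$. Then $\sum m_i\le m$. Also $\ell_i\le2nm_i$, because these $m_i$ intervals cover the whole span once each is extended by $n$ to the right. Applying Lemma \ref{local} to each cluster gives the bound with $C=3C_0$.

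(ii) Let $f=0^i10^j$, $u=0^d$ and $v=e_p+e_{p+1}$, where $p=\lfloor d/2\rfloor$. Both are vertices, since $i,j\ge1$. Along a path in $G$, a new 1 can be created only within distance $n$ of an end of the string or of an existing 1. After $r$ steps from $u$, all 1s therefore lie within distance $rn$ of an end. So $d_G(u,v)\to\infty$.
\end{proof}

Let $\operatorname{ex}_d(f)$ be the maximum of $d_G(u,v)-H(u,v)$ over all $u,v\in V(G)$. It is zero exactly when $G$ is an isometric subgraph of $Q_d$. The last theorem gives its order of magnitude in all other cases. The lower bound uses the theorem $B(f)<2|f|$ of Wei and Zhang \cite{wz}.

\begin{theorem}\label{excess}
There is an absolute constant $C'$ such that, for every bad string $f$ and every $d\ge B(f)$,
\[
\frac{d}{3|f|}<\operatorname{ex}_d(f)\le\frac{C'd}{|f|}.
\]
\end{theorem}

\begin{proof}
We have $d\ge n$. For non-exceptional $f$, the upper bound follows from Theorem \ref{dist}(i) with $m=\lceil d/n\rceil\le2d/n$.

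Let $f=0^i10^j$ be exceptional. By reversal we may assume $i\ge j$, so that $i\ge n/3$. In both $u$ and $v$, set the bits $i,2i,3i,\ldots$ to 1 in this order. None of these 1s is preceded by $0^i$, so no occurrence of $f$ is created. Every string with 1s at all multiples of $i$ avoids $0^i$ and is a vertex. Hence the two resulting strings are joined by a path whose length is their Hamming distance, which is at most $H(u,v)$. This gives $\operatorname{ex}_d(f)\le2d/i\le6d/n$.

For the lower bound put $B=B(f)\le2n-1$. Choose vertices $\alpha,\beta$ of $Q_B(f)$ whose distance exceeds $H(\alpha,\beta)$. By parity it does so by at least $2$.

Let $s=b^na^n$ if this string avoids $f$. Otherwise $a\ne b$ and $f=b^ia^j$, where $i,j\ge2$ because $f$ is bad. In that case let $s=b^naba^n$, which avoids $f$. An occurrence of $f$ cannot end in the prefix $b^n$ of $s$ or begin in its suffix $a^n$. Therefore any concatenation of $f$-avoiding strings separated by copies of $s$ avoids $f$.

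Let $r\ge1$ be the largest integer with $rB+(r-1)|s|\le d$. Then $d<r(2B+|s|)\le6nr$. Pad the strings $(\alpha s)^{r-1}\alpha$ and $(\beta s)^{r-1}\beta$ on the left with copies of $a$ to length $d$. We obtain two vertices of $G$ at Hamming distance $rH(\alpha,\beta)$. A path between them induces an $\alpha,\beta$-walk in $Q_B(f)$ on each of $r$ disjoint intervals. Its length is thus at least $r(H(\alpha,\beta)+2)$. Hence $\operatorname{ex}_d(f)\ge2r>d/(3n)$.
\end{proof}

\begin{note}
We have not tried to optimize $C$. The factor $C+1$ in Theorem \ref{dist}(i) cannot be replaced by anything less than $2$, as the vertices $01110$ and $00100$ of $Q_5(0110)$ show. We do not know whether the factor $2$ suffices for all non-exceptional strings.
\end{note}

\end{document}
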